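# Geodesic currents of negative flag curvature are dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed surface of genus at least two, Jyothis and Martínez-Granado proved that strongly hyperbolic geodesic currents are dense, while the currents of negatively curved Riemannian metrics are not. We prove that the Liouville currents of smooth reversible Finsler metrics of strictly negative flag curvature are dense. These currents are strongly hyperbolic. The main step is a flexibility theorem: every Anosov Finsler geodesic flow on the surface is smoothly conjugate to one of negative flag curvature, with an optimal curvature bound.

## 1. Introduction

Let $S$ be a closed oriented surface of genus at least two. Let $\mathcal C(S)$ be its space of geodesic currents, with intersection form $i$. Finsler metrics are always reversible, strongly convex, and smooth off the zero section. The marked length spectrum of a Finsler metric $F$ is denoted $\ell_F$. Its *Liouville current* $L_F$ is the unique current with $i(L_F,c)=\ell_F(c)$ for all closed curves $c$.

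A pseudometric $d$ is *strongly hyperbolic* [NS] if, for some $\epsilon>0$ and all $x,y,z,w$,
$$e^{\frac\epsilon2(d(x,z)+d(y,w))}\le e^{\frac\epsilon2(d(x,y)+d(z,w))}+e^{\frac\epsilon2(d(x,w)+d(y,z))}.$$
A current $\mu$ is strongly hyperbolic if its dual pseudometric $d_\mu$ on $\widetilde S$ is. This is a coarse form of negative curvature.

### Previous results

Hamenstädt [H, Lemma 2.8] asserted that Liouville currents of negatively curved Riemannian metrics are dense in $\mathcal C(S)$. Jyothis and Martínez-Granado [JM] showed that this fails, even for locally CAT(0) metrics. Their main theorem is a coarse substitute: **strongly hyperbolic currents are dense**. Their approximants are sums of hyperbolic Liouville currents pushed down from finite covers. To our knowledge this is the best previous result.

There are several related results. Green metrics are strongly hyperbolic and dense among the metric structures of a hyperbolic group, but are not known to come from currents [CMR]. Every current is dual to a length pseudometric on $S$, which may be discontinuous [MT]. Cossarini and Sabourau [CS] approximate in the direction opposite to ours, replacing Finsler metrics by weighted multicurves.

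### New results

We replace coarse negative curvature by pointwise negative curvature of a smooth metric on $S$ itself.

**Theorem A.** *The Liouville currents of Finsler metrics on $S$ with strictly negative flag curvature are dense in $\mathcal C(S)$. If $\mu$ is filling and $\epsilon>0$, there is such a metric $F$ with*
$$e^{-\epsilon}\,i(\mu,c)\le \ell_F(c)\le e^{\epsilon}\,i(\mu,c)\qquad\text{for all closed curves }c.$$
*For every $F$ of negative flag curvature, both the current $L_F$ and the distance $d_F$ on $\widetilde S$ are strongly hyperbolic.*

Theorem A therefore implies the density of strongly hyperbolic currents. It also shows that Hamenstädt's assertion is true for Finsler metrics. As a special case, the marked length spectrum of *any* Riemannian metric on $S$ is within a factor $e^{\pm\epsilon}$ of that of a negatively curved Finsler metric.

Call $F$ *Anosov* if its geodesic flow $g_t$ is Anosov. Its least expansion rate is then
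$$\chi(F)=\lim_{t\to\infty}\frac1t\min_v\log\|Dg_t|E^u_v\|>0 .$$

**Theorem B.** *Let $F$ be an Anosov Finsler metric on $S$, let $0\le\kappa<\chi(F)$, and let $\epsilon>0$. There is a Finsler metric $F'$ such that:*

1. *the flag curvature of $F'$ is everywhere less than $-\kappa^2$;*
2. *the geodesic flows of $F$ and $F'$ are smoothly conjugate, preserving time, and $L_{F'}=L_F$;*
3. *$e^{-\epsilon}F\le F'\le e^\epsilon F$.*

*For $\kappa\ge\chi(F)$, no metric satisfies 1 and 2.*

The Riemannian analogue of Theorem B is false, because Anosov Riemannian metrics on $S$ are determined by their marked length spectra [GLP].

### Method

Section 3 shows that Anosov Finsler metrics give a dense set of currents. We add symplectic area near a closed geodesic, in a way modelled on Katok's slow-down [K].

Sections 4–6 prove Theorem B. We keep the flow fixed and move the fibres of the unit cotangent bundle by contactomorphisms. Such deformations are a known source of isospectral Finsler metrics (compare [CS]). Flag curvature is a Schwarzian derivative of the fibre direction (see [AD]), and averaging Möbius maps increases the Schwarzian. A rapid oscillation with the correct mean can therefore lower the curvature. This is convex integration in the sense of Nash and Gromov [G], and the conclusion is reminiscent of Lohkamp's theorems on Ricci curvature [L].

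Section 7 proves Theorem A.

## 2. Results used

**(Q1)** Weighted primitive closed geodesics are dense in $\mathcal C(S)$, the form $i$ is continuous, and $\mathbb P\mathcal C(S)$ is compact [B1, B2]. A current is determined by its intersection numbers with closed curves [O]. Moreover, $\mu_n\to\mu$ if and only if $i(\mu_n,c)\to i(\mu,c)$ for every $c$, and every Finsler metric has a Liouville current [MT, Theorem A and Corollary B].

For a Finsler metric, let $M$ be the unit cotangent bundle, $\alpha$ the canonical contact form, and $\xi=\ker\alpha$. The Reeb field $X$ generates the geodesic flow. Let $V_0\subset\xi$ be the line field tangent to the fibres, and let $\sigma$ be the antipodal map.

**(Q2)** There is a section $U$ of $V_0$ such that $U$ and $[X,U]$ span $\xi$ and $[X,[X,U]]=-KU$, where $K$ is the flag curvature [BCS, Chapter 4].

**(Q3)** If $F$ is Anosov, then $\xi=E^s\oplus E^u$, and $V_0$ is everywhere different from $E^s$ and $E^u$ [PaP].

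**(Q4)** Let $Z$ be a nowhere zero vector field on a closed manifold $M$. Suppose that $TM/\mathbb RZ$ carries a smooth nondegenerate quadratic form whose derivative along the flow is positive definite. Then the flow is Anosov [W, §5].

**(Q5)** A transitive Anosov flow, in particular a contact Anosov flow, is a factor of a suspension flow over a subshift of finite type with continuous positive roof. The factor map is continuous, preserves time, and has fibres of bounded cardinality [Bw], [PP, Chapter 9].

Throughout, $\zeta:\mathbb R\to[0,1]$ is a fixed smooth function, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-1,1)$.

## 3. Anosov Finsler metrics are dense

**Proposition 3.1.** *Fix a hyperbolic metric on $S$ with length spectrum $\ell_0$, a primitive closed geodesic $\gamma$, and $W>0$. For small $\delta>0$ there are Anosov Finsler metrics $F_\delta$ such that*
$$\lim_{\delta\to0}\ell_{F_\delta}(c)=\ell_0(c)+W\,i(\gamma,c)\qquad\text{for every }c.$$

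*Proof.* Let $\alpha$ be the hyperbolic contact form on $T^1S$. For each lift $l\subset\mathbb H^2$ of $\gamma$, let $x_l$ be a signed distance to $l$, and put $p_l(v)=dx_l(v)$ for unit vectors $v$. The two tangent lifts of $\gamma$ are disjoint embedded circles in $T^1S$. Hence, for small $\delta$, the sets
$$U_l=\{|x_l|\le\delta,\ |p_l|\le\delta\}\subset T^1\mathbb H^2$$
are pairwise disjoint.

Let $\beta$ be a smooth even probability density, supported in $(-\delta,\delta)$ and nonincreasing on $[0,\infty)$. Put
$$\rho(x,p)=2W\beta(x)\beta(p),\qquad f(x,p)=\int_0^p\rho(x,p')\,dp',\qquad \alpha'=\alpha+\sum_l f(x_l,p_l)\,dx_l .$$
The sum is locally finite and independent of the choices of sign. So $\alpha'$ descends to $T^1S$, and $\sigma^*\alpha'=-\alpha'$. Outside $U_l$, the $l$-th term is locally the closed form $\pm W\beta(x_l)\,dx_l$, with the sign of $p_l$.

*The form $\alpha'$ is contact.* On a component of $U_l$ use coordinates $(t,x,p)$, where $(t,x)$ are Fermi coordinates along $l$. With $E=\cosh x\sqrt{1-p^2}$, we have
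$$\alpha=E\,dt+p\,dx,\qquad d\alpha'=dE\wedge dt+(1+\rho)\,dp\wedge dx .$$
Thus $\ker d\alpha'$ is spanned by a smooth vector field $Z$, equal to the hyperbolic geodesic field outside the $U_l$ and given on $U_l$ by
$$Z=\frac{\sqrt{1-p^2}}{\cosh x}\,(\partial_t+A\,\partial_x+B\,\partial_p),\qquad A=\frac{-E_p}{1+\rho},\quad B=\frac{E_x}{1+\rho}.$$
Since $p\rho_p\le0$ and $x\rho_x\le 0$,
$$A_p>0,\qquad B_x>0. \tag{3.1}$$

Let $\bar Z(v)$ be the projection of $Z(v)$ to the surface. If $v\in U_l$, the direction of $\bar Z(v)$ lies in the same fibre arc of $U_l$ as $v$, and $dx_l(\bar Z(v))$ has the sign of $p_l(v)$. If $l'\neq l$ and $|x_{l'}|\le\delta$ at the base point, then $|p_{l'}|>\delta$ on that whole arc. So $dx_{l'}(\bar Z(v))$ has the sign of $p_{l'}(v)$. Outside the $U_l$ we have $\bar Z(v)=v$. In all cases $\alpha'(Z)\ge\alpha(Z)>0$. Hence $\alpha'$ is contact, with Reeb field parallel to $Z$.

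*It comes from a Finsler metric.* The form $\alpha'_v$ vanishes on the fibre direction, so it is the pullback of a covector $j(v)\in T^*S$. As $v$ moves round a fibre, the velocity of $j(v)$ is the contraction of $d\alpha'$ with the fibre direction. This velocity is nonzero and annihilates $\bar Z(v)$.

Since $A_p>0$, the map from $v$ to the direction of $\bar Z(v)$ is a circle diffeomorphism. So $j$ traces a regular closed curve whose Gauss map is a diffeomorphism, that is, an oval with nonvanishing curvature. The oval is symmetric, and it surrounds the origin because $j(v)(\bar Z(v))>0$. Therefore
$$F_\delta(y)=\max_v j(v)(y)$$
is a Finsler metric, and $j$ identifies $(T^1S,\alpha')$ with its unit cotangent bundle.

*It is Anosov.* Define a quadratic form $\mathcal Q$ on $T(T^1S)/\mathbb RZ$ as follows. Outside the $U_l$, let $\mathcal Q=JJ'$, where $J$ is the normal Jacobi field. Its derivative is $J'^2+J^2$.

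On $U_l$, represent a class by a vector $a\,\partial_x+b\,\partial_p$, and let $\mathcal Q=(1+\rho)ab$. If $p=\sin\vartheta$, this vector has $J=a\cos\vartheta$ and $J'=b/\cos\vartheta$. So the definitions agree where $\rho=0$. The planar field $(A,B)$ preserves $(1+\rho)\,dx\wedge dp$, and hence
$$\frac{d\mathcal Q}{dt}=(1+\rho)(A_p\,b^2+B_x\,a^2).$$
This is positive definite by (3.1). Positivity is unaffected by a time change, so (Q4) applies.

*Lengths.* Put $\bar F=|\cdot|+W\sum_l\beta(x_l)|dx_l|$. We claim that
$$\sqrt{1-\delta^2}\,\bar F\le F_\delta\le \bar F. \tag{3.2}$$
The upper bound holds because $|f(x,p)|\le W\beta(x)$. For the lower bound, let $y$ be a unit vector. If $y$ is in no $U_l$, then $j(y)(y)=\bar F(y)$. If $y\in U_l$, take $v$ in the same fibre arc with $|p_l(v)|=\delta$ and $p_l(v)p_l(y)\ge0$. Then $j(v)(y)\ge\sqrt{1-\delta^2}+\bar F(y)-1$. This proves (3.2).

A lift of a curve in the class $c$ crosses the whole $\delta$-strip around every lift $l$ that crosses the axis of $c$. Each crossing contributes at least $W$ to the second term of $\bar F$. So the $\bar F$-length of the curve is at least $\ell_0(c)+Wi(\gamma,c)$. Equality holds for the hyperbolic geodesic once $\delta$ is small in terms of $c$. Now apply (3.2). ∎

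## 4. Curvature and corrugation

In Sections 4–6, fix an Anosov metric $F$ and $0\le\kappa<\chi(F)$. Call a function $f$ on $M$ *regular* if all $X^kf$, $k\ge0$, exist and are continuous. Define the pointwise quantity
$$|f|_*=\max(|Xf|,|X^2f|,|X^3f|).$$
For a positive regular function $\lambda$, put
$$K[\lambda]=\frac{X^2\lambda}{2\lambda}-\frac{3(X\lambda)^2}{4\lambda^2}-\frac{\lambda^2}{4}.$$
If $\varphi'=\lambda$ along an orbit, then $K[\lambda]=\frac12\mathcal S(e^\varphi)$. Here $\mathcal S f=f'''/f'-\frac32(f''/f')^2$ is the Schwarzian derivative.

### Slopes

Write a $\sigma$-invariant nowhere zero section of $V_0$ as $Y^s+Y^u$, with $Y^s\in E^s$ and $Y^u\in E^u$. By (Q3) neither summand vanishes, and $\sigma$ exchanges them. The line $Dg_{-t}V_0(g_tv)$ is spanned by
$$\exp\Big(\int_0^t\lambda_0(g_rv)\,dr\Big)Y^s(v)+Y^u(v)$$
for a $\sigma$-invariant function $\lambda_0$. This function is regular: in a flow box, $V_0$ is smooth, while $E^s$ and $E^u$ are continuous and independent of time.

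By (Q2), $\lambda_0$ never vanishes. The flow preserves area on $\xi$, so the integral above equals $2\log\|Dg_t|E^u_v\|+O(1)$. Hence $\lambda_0>0$. Moreover, if $\kappa<\kappa'<\chi(F)$, all sufficiently long orbit averages of $\lambda_0$ exceed $2\kappa'$.

Average $\lambda_0$ over a long symmetric time interval, and then against a very wide smooth even bump. This gives
$$\lambda_*=\int k(t)\,\lambda_0\circ g_t\,dt,$$
where $k$ is an even, compactly supported probability density. We have $\lambda_*\ge2\kappa'$, and $X\lambda_*$ and $X^2\lambda_*$ are as small as we like. So we can arrange
$$K[\lambda_*]<-\kappa^2. \tag{4.1}$$

The regular function $u_0=-\int k(t)\int_0^t\lambda_0\circ g_r\,dr\,dt$ satisfies $Xu_0=\lambda_0-\lambda_*$ and $u_0\circ\sigma=-u_0$. From now on, replace $Y^s,Y^u$ by $e^{-u_0/2}Y^s,\ e^{u_0/2}Y^u$.

Call a line field $V\subset\xi$ *admissible* if:

- $V=\Psi^*V_0$, where $\Psi$ is the endpoint of a smooth contact isotopy commuting with $\sigma$;
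- $V$ is spanned by $RY^s+Y^u$ for a function $R>0$.

Then $R$ is regular and $R\circ\sigma=1/R$. The field $V_0$ is admissible, with $R=R_0:=e^{u_0}$. In general, $Dg_{-t}V(g_tv)$ is spanned by $m(v,t)Y^s(v)+Y^u(v)$, where the *slope* $m$ is
$$m(v,t)=R(g_tv)\exp\int_0^t\lambda_*(g_rv)\,dr .$$
The logarithmic derivative of the slope is the $\sigma$-invariant function
$$\lambda=\lambda_*+X\log R .$$

**Lemma 4.1.** *Let $V=\Psi^*V_0$ be admissible, with $\lambda>0$. Then $\Psi$ conjugates $g_t$ to the geodesic flow of a Finsler metric $F'$ with $L_{F'}=L_F$. Under this conjugacy, the flag curvature of $F'$ is $K[\lambda]$. If $\Psi^*\alpha/\alpha$ is uniformly close to $1$, so is $F'/F$.*

*Proof.* Write $\Psi_*\alpha=h\alpha$. This is the canonical form of the symmetric star-shaped hypersurface $M'=\{h(v)v: v\in M\}\subset T^*S$, identified radially with $M$. Let $X'$ be its Reeb field. Then $\Psi$ takes $(X,V)$ to $(X',V_0)$.

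The condition $\lambda\ne0$ says that the bracket of $X'$ with a nowhere zero vertical field is never vertical. Equivalently, the fibres of $M'$ have nonvanishing curvature. So $M'$ is the unit cotangent bundle of a Finsler metric $F'$, with $\min h\le F'/F\le\max h$. Since $\Psi$ is isotopic to the identity, $\ell_{F'}=\ell_F$.

By (Q2) applied to $F'$, the slope $m(v,\cdot)$ is a ratio of two independent solutions of $y''+Ky=0$. Hence $K=\frac12\mathcal Sm=K[\lambda]$. ∎

It remains to find an admissible field with $\lambda>0$ and $K[\lambda]<-\kappa^2$. The choice $R=1$ has the right curvature, but it need not be admissible.

### Corrugation

A *box* is an embedding $(z,t)\mapsto g_tz$ of $D\times I$ whose image is disjoint from its $\sigma$-image. Here $I\ni0$ is a compact interval and $D$ is a closed disc transverse to $X$. We identify $\xi_{g_tz}$ with $T_zD$ by projecting along the flow. We also require $D$ to have coordinates $(y_1,y_2)$ in which $V_0|_D$ is spanned by $\partial_2$.

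No orbit meets its $\sigma$-image, since $\sigma v=g_tv$ would make $g_{t/2}v$ a fixed point of $\sigma$. So every embedded compact orbit segment lies in arbitrarily thin boxes.

**Lemma 4.2.** *Let $V$ be admissible, with slope $m$ on a box $D\times I$. Let $z_0\in D$, and let $\nu:D\to[0,\infty)$ be continuous. Let $m_\theta(z,t)>0$, for $\theta\in\mathbb R/\mathbb Z$, be jointly continuous together with all its $t$-derivatives. Assume that $m_\theta=m$ outside a fixed compact subset of the interior of the box, and that*
$$\int_0^1\frac{m_\theta}{1+\nu m_\theta}\,d\theta=\frac{m}{1+\nu m}. \tag{4.2}$$
*Then there are an admissible $V'$, equal to $V$ outside the box and its $\sigma$-image, and a continuous map $\theta:D\to\mathbb R/\mathbb Z$ with $\theta(z_0)=0$, such that the slope $m'$ of $V'$ satisfies*
$$\sup_{z,t}\big|\partial_t^k\big(m'(z,t)-m_{\theta(z)}(z,t)\big)\big|<\epsilon_0\qquad(0\le k\le3).$$
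*Here $\epsilon_0>0$ is arbitrary. The field $V'$ is the pullback of $V$ by a contactomorphism whose conformal factor is within $\epsilon_0$ of $1$.*

*Proof.* The line spanned by $Y^s(z)-\nu(z)Y^u(z)$ differs from every line of finite positive slope, and in particular from $V_0(z)$. So it is spanned by $\partial_1+n(z)\partial_2$, with $n$ continuous. Every other line is spanned by $\partial_2+r(\partial_1+n\partial_2)$ for a unique $r\in\mathbb R$.

The projective coordinates $r$ and $m/(1+\nu m)$ have the same pole, so they are affinely related. Let $r$ and $r+f$ be the coordinates of the lines of slopes $m$ and $m_\theta$. Then (4.2) says that $\int f(z,t,\theta)\,d\theta=0$.

Approximate $n$ uniformly by a smooth compactly supported function on $\mathbb R^2$. Approximate $f$, with three $t$-derivatives, by a smooth function that has mean zero and is supported in the interior. This changes the target lines and their first three $t$-derivatives arbitrarily little. So we may assume that $n$ and $f$ are smooth.

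Solving $dy_2/dy_1=n$ gives a smooth first integral $x$ on $D$ with $\partial_2x>0$ and $x(z_0)=0$. Extend it to the box by $Xx=0$.

For a one-form $\beta$, define $\beta^\sharp\in\xi$ by $d\alpha(\beta^\sharp,\cdot)=-\beta$ on $\xi$. For a function $H$, the field $Y_H=HX+(dH)^\sharp$ satisfies $\mathcal L_{Y_H}\alpha=(XH)\alpha$. The field $W=(dx)^\sharp$ is nowhere zero and satisfies $dx(W)=0$. So it projects to $b(\partial_1+n\partial_2)$, with $b$ smooth and nowhere zero.

Let $h(v,\theta)$ be the solution of
$$h_{\theta\theta}=-\frac{f}{b\,\partial_2x}$$
that is periodic in $\theta$ with mean zero. It is smooth and supported in the interior of the box. Let $\Psi_\varepsilon$ be the time-one map of $Y_H$ for
$$H(v)=\varepsilon^2h(v,x(v)/\varepsilon).$$
Since $XH=O(\varepsilon^2)$, its conformal factor is $1+O(\varepsilon^2)$.

Treat $\theta=x/\varepsilon$ as an independent variable. The flow equations become
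$$\dot v=\varepsilon h_\theta W+\varepsilon^2Y_{h(\cdot,\theta)},\qquad \dot\theta=\varepsilon\,dx\big(Y_{h(\cdot,\theta)}\big).$$
They are smooth in $(v,\theta,\varepsilon)$, including at $\varepsilon=0$. In the coordinates of the box we therefore have
$$\Psi_\varepsilon(v)=v+\varepsilon h_\theta(v,\theta)W(v)+\varepsilon^2e(v,\theta,\varepsilon),\qquad\theta=x(v)/\varepsilon,$$
with $e$ smooth. Thus $D\Psi_\varepsilon$ is a smooth function of $(v,\theta,\varepsilon)$, evaluated at $\theta=x(v)/\varepsilon$. At $\varepsilon=0$ this function is $\mathrm{Id}+h_{\theta\theta}W\otimes dx$, whose inverse is $\mathrm{Id}-h_{\theta\theta}W\otimes dx$.

It follows that $(\Psi_\varepsilon^*V)(v)=D\Psi_\varepsilon(v)^{-1}V(\Psi_\varepsilon v)$ has coordinate
$$r+f(v,\theta)+\varepsilon\,e_1(v,\theta,\varepsilon),\qquad \theta=x(v)/\varepsilon,$$
with $e_1$ smooth. Differentiating in $t$ produces no negative powers of $\varepsilon$, because $x$ is independent of $t$. This gives the estimate for small $\varepsilon$, with $\theta(z)=x(z)/\varepsilon$. Finally, use $\sigma\Psi_\varepsilon\sigma$ on the $\sigma$-image of the box. ∎

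We apply this lemma finitely many times. Each error $\epsilon_0$ is chosen after all the other data of that application.

## 5. Two auxiliary lemmas

The first lemma gives a long thin cover in the spirit of [BLR]. We prove it by Krieger's marker argument.

**Lemma 5.1.** *There is an integer $N$, depending only on the flow, such that the following holds for all large $T$. Let $\Omega\subset M$ be compact and disjoint from all closed orbits of period at most $20T$. Then there are finitely many boxes $D_j\times[-5T,5T]$, compact sets $A_j\subset D_j$, and continuous functions $\tau_j:D_j\to[0,1]$, equal to $1$ on $A_j$ and supported in the interior of $D_j$, such that:*

1. *the sets $A_j\times[-2T,2T]$ cover $\Omega$;*
2. *each point lies in at most $N$ of the sets $\operatorname{supp}\tau_j\times[-5T,5T]$ and their $\sigma$-images.*

*Proof.* Take the coding of (Q5). Denote the base by $\Sigma$, the shift by $\mathsf s$, and the factor map by $\pi$. Let the roof take values in $[r_-,r_+]$, and let the fibres of $\pi$ have at most $N_0$ points. Put $k=\lfloor T/r_+\rfloor$, and consider the compact set
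$$\Sigma'=\{a\in\Sigma: g_{[0,r_+]}\pi(a)\text{ meets }\Omega\}.$$

No point of $\pi(\Sigma')$ has period at most $20T$. So $\Sigma'$ is covered by finitely many clopen sets $C_j\subset\Sigma$ with two properties. First, $\mathsf s^nC_j\cap C_j=\emptyset$ for $0<|n|\le k$. Second, $\pi(C_j)\subset\operatorname{int}D_j\times(-1,1)$ for some box $D_j\times[-5T,5T]$.

Define clopen sets inductively by
$$C_j'=C_j\setminus\bigcup_{i<j}\ \bigcup_{|n|\le k}\mathsf s^nC_i' .$$
They are disjoint. Successive visits of a shift orbit to their union are more than $k$ steps apart, and every point of $\Sigma'$ is within $k$ steps of a visit.

Let $A_j$ be the projection of $\pi(C_j')$ to $D_j$. Property 1 follows because $kr_++r_++1\le 2T$.

If $v\in A_j\times[-5T,5T]$, then some point of $\pi^{-1}(v)$ visits $C'_j$ at a time in $[-5T-1,5T+1]$. This can happen for at most
$$N_0\Big(\frac{10T+2}{kr_-}+1\Big)$$
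indices $j$, a number bounded independently of $T$. A finite family of compact sets has neighbourhoods with the same multiplicity, so we can choose the $\tau_j$. Adding the $\sigma$-images at most doubles the multiplicity. ∎

For an increasing function $\psi$, put
$$\mathcal K\psi=\tfrac12\mathcal S\psi-\tfrac14(\psi'^2-1).$$
By the chain rule for the Schwarzian, replacing a logarithmic slope $\varphi$ by $\psi\circ\varphi$ has the effect
$$\lambda\mapsto\psi'(\varphi)\lambda,\qquad K\mapsto K+\lambda^2(\mathcal K\psi)(\varphi). \tag{5.1}$$
Write $s(y)=\log(1+e^y)$ and $\Lambda(y)=s'(y)=e^y/(1+e^y)$. The next lemma lowers the curvature on a short part of a long interval, while raising it only negligibly elsewhere.

**Lemma 5.2.** *For each $Q>0$ there is $C_Q\ge1$ with the following property. For all large $H$ there are smooth maps $\psi_{\tau,\theta}:\mathbb R\to\mathbb R$, depending continuously with all derivatives on $(\tau,\theta)\in[0,1]\times\mathbb R/\mathbb Z$, such that:*

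- (a) *$\psi_{\tau,\theta}(\varphi)=\varphi$ if $\tau=0$ or $|\varphi|\ge H$;*
- (b) *$\int_0^1\Lambda(\psi_{\tau,\theta}(\varphi))\,d\theta=\Lambda(\varphi)$;*
- (c) *$\frac12\le\psi_{\tau,\theta}'\le C_Q$;*
- (d) *$\mathcal K\psi_{\tau,\theta}\le o(1)$ as $H\to\infty$, uniformly in $\tau,\theta,\varphi$;*
- (e) *$\mathcal K\psi_{1,\theta}(\varphi)\le-Q$ for $|\varphi|\le H^{5/6}$.*

*Proof.* Let $b\ge2$ be a constant, to be chosen in terms of $Q$. Put $L=H^{9/10}$, and assume $L\ge2b$. Let $P$ be the probability density proportional to $e^{-|y|/b}\mathbf 1_{[-L,L]}(y)$. Choose a continuous function $c(\theta)$ whose distribution has density $P$. Write $\mathbb E$ for integration in $\theta$.

Set
$$\psi_{\tau,\theta}(\varphi)=x(\varphi)+\beta(\varphi,\theta),\qquad \beta=\tau\,\zeta(\varphi/H)\,c(\theta),$$
where $x(\varphi)$ is the unique solution of $\mathbb E\Lambda(x+\beta)=\Lambda(\varphi)$. This solution is smooth in $(\tau,\varphi)$, and $|x-\varphi|\le L$. Properties (a) and (b) are immediate.

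*The range $|\varphi|\ge H/2$.* By the identity $\Lambda(-y)=1-\Lambda(y)$, it suffices to treat $\varphi\le-H/2$. The defining equation can be written as
$$\varphi=x+\log\mathbb E\,e^{\beta-s(x+\beta)}-\log\mathbb E\,e^{-s(x+\beta)}.$$
The $\varphi$-derivatives of $\beta$ are $O(L/H)$. Also $x+\beta\le-H/2+2L\to-\infty$, so the derivatives of $s$ at $x+\beta$ are $o(1)$. Hence all partial derivatives in $(x,\varphi)$, of orders one to three, of the two logarithms are $o(1)$. Implicit differentiation gives $\psi'=1+o(1)$ and $\psi'',\psi'''=o(1)$. This proves (c) and (d) in this range.

*The range $|\varphi|\le H/2$.* Put $G(x)=\mathbb E\Lambda(x+\tau c)$, so that $G(x(\varphi))=\Lambda(\varphi)$. Since $\Lambda'=\Lambda(1-\Lambda)$, Jensen's inequality gives
$$\psi'=x'=\frac{G(1-G)}{G'}\ge1 .$$

The density $G'$ is even. It is also log-concave, being $\Lambda'$ or a convolution of two log-concave densities. Therefore $G'/(1-G)$ is nondecreasing, and $x'\le1/(2G'(0))$. Since $|c|\le b$ with probability at least $\frac12$, we have $G'(0)\ge\frac12\Lambda'(b)$. So (c) holds with $C_Q=1/\Lambda'(b)$.

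Let $\operatorname{Var}$ denote the variance of $\Lambda(x+\tau c)$ for the probability measure $\Lambda'(x+\tau c)\,d\theta/G'(x)$. The identities
$$\Lambda''=\Lambda'(1-2\Lambda),\qquad\Lambda'''=\Lambda'(1-6\Lambda+6\Lambda^2)$$
give $\mathcal S\Lambda=-\frac12$ and $\mathcal SG=-\frac12+6\operatorname{Var}$. Applying the chain rule to $G\circ x=\Lambda$ yields
$$\mathcal K\psi=-3\,x'^2\operatorname{Var}\le0. \tag{5.2}$$
This proves (d).

For (e), let $\tau=1$ and $|\varphi|\le H^{5/6}$. Since $x(0)=0$, we have $|x|\le C_QH^{5/6}\le L/2$ for large $H$. By symmetry, assume $x\ge0$. From $P(y-x)\le P(x)e^{|y|/2}$ and $\Lambda'(y)\le e^{-|y|}$ we get
$$G'(x)=\int\Lambda'(y)P(y-x)\,dy\le4P(x).$$
Under the weighted measure, $y=x+c$ therefore has density at least $\Lambda'(1)e^{-1/2}/4$ on $[-1,1]$. So $\operatorname{Var}\ge c_0$ for an absolute constant $c_0>0$.

Furthermore $G(x)\ge\frac12$, and
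$$1-G(x)\ge\frac12\int_x^{x+b}P\ge\frac{b\,P(x)}{2e}.$$
Thus $x'\ge b/(16e)$. By (5.2), property (e) holds once $3c_0(b/16e)^2\ge Q$. ∎

## 6. Proof of Theorem B

By (4.1) and compactness, there are $\delta>0$ and $0<\eta\le\frac12$ such that, at any point,
$$|\log R|_*\le11\eta\quad\Longrightarrow\quad\lambda>0\ \text{ and }\ K[\lambda]\le-\kappa^2-2\delta. \tag{6.1}$$
Let $T$ be a large parameter. **The constants $C_1,C_2,C_3,A,N,Q,\lambda_\pm$ below, and all implied constants, are independent of $T$.**

We modify $V_0$ in three steps. The first treats short closed orbits. The second confines the bad curvature to short parts of long boxes. The third removes it.

### Step 1. Short closed orbits

We find an admissible field satisfying
$$C_1^{-1}<R<C_1,\qquad |R|_*<C_1,\qquad XR+\lambda_*R>C_1^{-1} \tag{6.2}$$
on $M$, and $|\log R|_*<\eta$ on every closed orbit of period at most $20T$.

The function $R_0$ satisfies (6.2) for some $C_1$, because $XR_0+\lambda_*R_0=\lambda_0R_0$. Let $O$ be a closed orbit, parametrized by the time $t$ from a critical point $v_0$ of $R_0|_O$. On $O$ define
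$$R_1=R_0+\zeta(t/r)\,(R_0(v_0)-R_0),\qquad R_2\equiv R_0(v_0).$$
Here $r$ is less than a quarter of the shortest period, and the cutoff is applied on the arc $|t|<r$.

Since $R_0-R_0(v_0)=O(t^2)$ and $XR_0=O(t)$, the function $R_1$ is $O(r)$-close to $R_0$ in $C^1(O)$. So we can fix $r$, and then $C_1$, independently of $O$, such that $R_0,R_1,R_2$ all satisfy (6.2). At each point, (6.2) defines an open convex set of 3-jets along the flow.

For $i=0,1$, the difference $R_{i+1}-R_i$ is supported in a proper arc of $O$. Take a thin box around a slightly longer arc, with $z_0\in O$. Apply Lemma 4.2 with $\nu=0$ to the slopes determined by
$$R_\theta(z,t)=R(z,t)+\tau(z)\,k(\theta)\,(R_{i+1}-R_i)(g_tz_0).$$
Here $R$ is the current function, and $\tau$ is a cutoff with values in $[0,1]$ and $\tau(z_0)=1$. The function $k$ has mean zero, with $k(0)=1$ and $-\epsilon_1\le k\le1$ for a very small $\epsilon_1>0$.

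Suppose that the jets of $R$ along $O$ are very close to those of $R_i$, and that the box is very thin. Then every jet of $R_\theta$ is very close to a convex combination of the jets of $R_i$ and $R_{i+1}$ at a nearby point of $O$. So (6.2) persists. Since $\theta(z_0)=0$, the new jets along $O$ are very close to those of $R_{i+1}$.

Do this for $i=0$ and then for $i=1$. We obtain $|\log R|_*<\eta$ on $O\cup\sigma O$. There are finitely many closed orbits of period at most $20T$, and we treat each pair $O,\sigma O$ in its own neighbourhood.

Write $u_1=\log R$ for the result. Apply Lemma 5.1 to
$$\Omega=\{|u_1|_*\ge\eta\}.$$
We use the resulting boxes in both remaining steps.

### Step 2. Making the bad set sparse

We find an admissible field, and continuous functions $a_j:D_j\to[-4T,4T]$, such that
$$C_3^{-1}\le\lambda\le C_3\ \text{ and }\ K[\lambda]\le C_3\ \text{ on }M,\qquad K[\lambda]\le-\kappa^2-2\delta\ \text{ off }\bigcup_jZ_j, \tag{6.3}$$
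where
$$Z_j=\{g_tz:\ z\in A_j,\ |t-a_j(z)|\le T^{4/5}\}.$$

Throughout this step we write
$$R=\frac{1+pw}{q+w},\qquad\text{equivalently}\qquad w=\frac{qR-1}{p-R}, \tag{6.4}$$
where $p,q,w$ are positive regular functions with $q=p\circ\sigma$ and $\rho:=pq-1>0$. Then $\rho\circ\sigma=\rho$ and $w\circ\sigma=1/w$.

Initially take $p=q=A$, a large constant. By (6.2), we can fix $A$ so that $\omega=\log w$ satisfies
$$|\omega-u_1|_*<\min\big(\eta,\tfrac12C_1^{-2}\big). \tag{6.5}$$

On the $j$-th box define
$$E(z,t,\theta)=\tau_j(z)\,\zeta\Big(\frac t{4T}\Big)\Big(\frac tT-4\cos2\pi\theta\Big)^2,\qquad B_\theta=\frac{e^{-\sqrt T\,E}}{\int_0^1e^{-\sqrt T\,E}\,d\theta}.$$
Then $\int B_\theta\,d\theta=1$, and $B_\theta=1$ outside $\operatorname{supp}\tau_j\times[-4T,4T]$.

For $|t|\le4T$, the function $E(z,t,\cdot)$ vanishes at some $\theta_0$ and is $O(|\theta-\theta_0|^2)$. So the denominator is at least a constant times $T^{-1/4}$. Also, the first three $t$-derivatives of $\sqrt T E$ are $O(T^{-1/2})$. Hence
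$$B_\theta=O\big(T^{1/4}e^{-\sqrt T\,E}\big),\qquad|\log B_\theta|_*=O(T^{-1/2}). \tag{6.6}$$

Process the boxes in turn. On the $j$-th box, define $p_\theta$ and $R_\theta$ by
$$p_\theta\, q-1=B_\theta\,(pq-1),\qquad R_\theta=\frac{1+p_\theta w}{q+w}.$$
Then $\int R_\theta\,d\theta=R$. So Lemma 4.2 applies with $\nu=0$, giving a new admissible field and a phase $\theta_j(z)$.

Replace $p$ by $p_{\theta_j(z)}$ on the box. Reset $q=p\circ\sigma$, which changes $q$ only on the $\sigma$-image of the box. Then recompute $w$ from the new $R$ by (6.4). On the box, $w$ changes only through the error in Lemma 4.2. The same is true on the $\sigma$-image, since $w\circ\sigma=1/w$. Choose this error so small that $w>0$ and (6.5) persist. Finally, put
$$a_j(z)=4T\cos2\pi\theta_j(z).$$

Each operation multiplies $\rho$ by $B_{\theta_j(z)}$ on the box, and symmetrically on its $\sigma$-image. At most $N$ operations affect $p,q,\rho$ near any given point. By (6.6), $|\log\rho|_*=O(T^{-1/2})$ at every stage. The same bound holds for $\log(1+\rho)=s(\log\rho)$. Each change in $\log p$ is a change in $\log(1+\rho)$. At the end, therefore,
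$$|\log p|_*+|\log q|_*=O(T^{-1/2}). \tag{6.7}$$

Now let $v\in\Omega\setminus\bigcup Z_j$. For some $j$ we have $v=g_tz$, with $z\in A_j$, $|t|\le2T$ and $|t-a_j(z)|>T^{4/5}$. For this box, $\sqrt TE(z,t,\theta_j(z))\ge T^{1/10}$. So (6.6) gives
$$\rho(v)=O\big(T^{N/4}e^{-T^{1/10}}\big)=o(1). \tag{6.8}$$

By (6.4),
$$\log R=\Phi(\omega)-\log q,\qquad \Phi(y)=s(y+\log p)-s(y-\log q).$$
Since $\log p+\log q=\log(1+\rho)>0$, the $y$-derivatives of $\Phi$ satisfy
$$0\le\Phi'\le1,\qquad|\Phi^{(k)}|\le\min(1,\rho)\quad(k=1,2,3).$$
By (6.2) and (6.5), we have $|\omega|_*\le C_2$ and $\lambda_*+X\omega\ge C_2^{-1}$.

The derivatives of $s$ are bounded. So, by (6.7), the first three $X$-derivatives of $\log R$ can be computed with $p$ and $q$ frozen, up to an error $O(T^{-1/2})$. In particular, $|\log R|_*=O(1)$ and
$$\lambda=(1-\Phi')\lambda_*+\Phi'\,(\lambda_*+X\omega)+O(T^{-1/2}).$$
For large $T$, this proves the bounds on $M$ in (6.3).

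Off $\Omega$ we have $|\omega|_*\le2\eta\le1$, so the chain rule gives $|\log R|_*\le10\eta+o(1)$. On $\Omega\setminus\bigcup Z_j$, (6.8) gives $|\log R|_*=o(1)$. Now (6.1) completes the proof of (6.3).

### Step 3. Removing the bad set

Put $\lambda_-=2^{-N-1}C_3^{-1}$. Choose $Q$ with
$$C_3-Q\lambda_-^2\le-\kappa^2-2\delta,$$
and put $\lambda_+=2C_Q^NC_3$. Take the maps of Lemma 5.2 with $H=\lambda_-T/2$. For large $T$,
$$\lambda_+T^{4/5}\le H^{5/6}. \tag{6.9}$$

Process the boxes in turn again, maintaining $\lambda_-\le\lambda\le\lambda_+$. On the $j$-th box, let $m$ be the current slope, and set
$$\nu(z)=\frac1{m(z,a_j(z))},\qquad\varphi=\log(\nu m),\qquad m_\theta=\nu^{-1}\exp\psi_{\tau_j(z),\theta}(\varphi).$$

We check the hypotheses of Lemma 4.2. Since $\partial_t\varphi=\lambda\ge\lambda_-$, we have $|\varphi|\ge H$ whenever $|t-a_j(z)|\ge T/2$. By (a), $m_\theta=m$ outside $\operatorname{supp}\tau_j\times[-\frac92T,\frac92T]$. Since $m/(1+\nu m)=\nu^{-1}\Lambda(\varphi)$, property (b) is exactly (4.2).

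Apply Lemma 4.2. Up to arbitrarily small errors, $\lambda$ and $K$ change according to (5.1) on the box, and symmetrically on its $\sigma$-image. Apart from these errors, at most $N$ operations affect a given point. So (c) maintains $\lambda_-\le\lambda\le\lambda_+$.

By (d), the sum of all increases of $K$ at a point is at most $N\lambda_+^2\,o(1)$ plus the errors. We make this less than $\delta$ by taking $T$ large and the errors small.

On $Z_j$, at the $j$-th operation, we have $\tau_j=1$, and $|\varphi|\le H^{5/6}$ by (6.9). By (e), that operation lowers $K$ there by at least $Q\lambda_-^2$, up to its error. Together with (6.3), this shows that the final admissible field satisfies
$$\lambda>0,\qquad K[\lambda]\le-\kappa^2-\delta\qquad\text{on all of }M.$$

Lemma 4.1 now gives statements 1 and 2. The conformal factor of each corrugation can be taken arbitrarily close to $1$, so statement 3 holds as well.

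### Optimality

Suppose $F'$ satisfies 1 and 2. By compactness, $K\le-\kappa_1^2$ for some $\kappa_1>\kappa$. Riccati comparison for $y''+Ky=0$ shows that unstable Jacobi fields satisfy $y'/y\ge\kappa_1$. A smooth time-preserving conjugacy preserves $\chi$, so $\chi(F)=\chi(F')\ge\kappa_1>\kappa$. ∎

## 7. Proof of Theorem A

### Density

Let $\mathcal N\subset\mathcal C(S)$ be the closure of the set of Liouville currents of negatively curved Finsler metrics. It is invariant under positive scaling. By Theorem B, it contains $L_F$ for every Anosov $F$.

Let $L_0$ be a hyperbolic Liouville current and $\gamma$ a primitive closed geodesic. By Proposition 3.1 and (Q1), $L_0+W\gamma\in\mathcal N$ for every $W>0$. Dividing by $W$ and letting $W\to\infty$ gives $\gamma\in\mathcal N$. By (Q1), $\mathcal N=\mathcal C(S)$.

If $\mu$ is filling, the function $(\mu',[\nu])\mapsto i(\mu',\nu)/i(\mu,\nu)$ is continuous on $\mathcal C(S)\times\mathbb P\mathcal C(S)$. The second factor is compact. So $L_{F_n}\to\mu$ implies $\ell_{F_n}(c)/i(\mu,c)\to1$ uniformly in nontrivial $c$.

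### Strong hyperbolicity

Let $F$ have negative flag curvature, put $\mu=L_F$, and identify $\widetilde S$ with $\mathbb H^2$. We use the following standard facts.

- The metric $d_F$ is uniquely geodesic, and two distinct boundary points are joined by a unique $F$-line [E].
- This line depends locally Hölder continuously on its endpoints. This is the Hölder regularity of the orbit equivalence with the hyperbolic geodesic flow; see [E] and [KH, §19.1].
- The current $\mu$ is a constant multiple of the symplectic area on the space of $F$-lines, and $d_F(x,y)$ is the measure of the lines separating $x$ from $y$. This is Crofton's formula; see [AB] and [CS, §4].

We treat two cases together: $d=d_F$ with $F$-lines, and $d=d_\mu$ with hyperbolic lines. For a line $l$, let $h_l$ equal $0$ and $1$ on its two sides and $\frac12$ on $l$. In both cases
$$d(x,y)=\int|h_l(x)-h_l(y)|\,d\mu(l);$$
for $d_\mu$, this is the definition. Also, $d$ is additive along segments, and $d\le C(1+d_{\mathbb H^2})$ by cocompactness.

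*Claim.* If two segments are at hyperbolic distance $D\ge D_0$, then the lines meeting both have measure at most $Ce^{-cD}$. Here $D_0,C,c>0$ depend only on $F$.

To see this, let $[a,b]$ be a shortest hyperbolic segment joining the two segments. Lines and segments are uniform quasigeodesics. By the Morse lemma and thinness of quadrilaterals, every line meeting both segments passes within bounded distance of $a$ and of $b$. Seen from the midpoint of $[a,b]$, its endpoints lie in two opposite arcs of visual length $O(e^{-D/2})$. Move the midpoint into a fixed compact set by a deck transformation. Hölder continuity and smoothness of the symplectic area then prove the claim.

Given four points, put
$$\Delta_1=d(x,z)+d(y,w)-d(x,y)-d(z,w),$$
$$\Delta_2=d(x,z)+d(y,w)-d(x,w)-d(y,z).$$
We must show that $1\le e^{-\epsilon\Delta_1/2}+e^{-\epsilon\Delta_2/2}$. Exchanging $y$ and $w$ if necessary, assume $\Delta_1\ge\Delta_2$. The inequality is trivial unless $\Delta_2>0$.

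For $a\in[x,y]$ and $b\in[z,w]$, the triangle inequality gives $\Delta_1\le2d(a,b)$. On the other hand, the integrand defining $\Delta_2$ is at most $2$, and it vanishes unless $l$ meets both $[x,y]$ and $[z,w]$. The claim therefore gives
$$\Delta_2\le C'e^{-c'\Delta_1}$$
when $\Delta_1$ is large. Since $\Delta_2\le\Delta_1$, the same bound holds in all cases after enlarging $C'$. For $\epsilon\le\min(2c',2/C')$ we conclude that
$$1-e^{-\epsilon\Delta_2/2}\le\tfrac\epsilon2\Delta_2\le e^{-\epsilon\Delta_1/2}.\qquad∎$$

## References

[AB] J. C. Álvarez Paiva, G. Berck, *What is wrong with the Hausdorff measure in Finsler spaces*, Adv. Math. 204 (2006).

[AD] J. C. Álvarez Paiva, C. Durán, *Geometric invariants of fanning curves*, Adv. Appl. Math. 42 (2009).

[BCS] D. Bao, S.-S. Chern, Z. Shen, *An Introduction to Riemann–Finsler Geometry*, Springer, 2000.

[BLR] A. Bartels, W. Lück, H. Reich, *Equivariant covers for hyperbolic groups*, Geom. Topol. 12 (2008).

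[B1] F. Bonahon, *Bouts des variétés hyperboliques de dimension 3*, Ann. of Math. 124 (1986).

[B2] F. Bonahon, *The geometry of Teichmüller space via geodesic currents*, Invent. Math. 92 (1988).

[Bw] R. Bowen, *Symbolic dynamics for hyperbolic flows*, Amer. J. Math. 95 (1973).

[CMR] S. Cantrell, D. Martínez-Granado, E. Reyes, preprint on Green metrics (2026), Theorem C, as quoted in [JM].

[CS] M. Cossarini, S. Sabourau, *Marked length spectrum and area of surfaces with Anosov geodesic flow*, arXiv:2610.32489.

[E] D. Egloff, *Uniform Finsler Hadamard manifolds*, Ann. Inst. H. Poincaré Phys. Théor. 66 (1997); *On the dynamics of uniform Finsler manifolds of negative flag curvature*, Ann. Global Anal. Geom. 15 (1997).

[G] M. Gromov, *Partial Differential Relations*, Springer, 1986.

[GLP] C. Guillarmou, T. Lefeuvre, G. Paternain, *Marked length spectrum rigidity for Anosov surfaces*, arXiv:2303.12007.

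[H] U. Hamenstädt, *Cocycles, symplectic structures and intersection*, Geom. Funct. Anal. 9 (1999).

[JM] M. Jyothis, D. Martínez-Granado, *Geodesic currents of coarse negative curvature*, arXiv:2605.14469.

[K] A. Katok, *Bernoulli diffeomorphisms on surfaces*, Ann. of Math. 110 (1979).

[KH] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge Univ. Press, 1995.

[L] J. Lohkamp, *Curvature h-principles*, Ann. of Math. 142 (1995).

[MT] D. Martínez-Granado, D. Thurston, *Lengths as intersections on surfaces*, arXiv:2605.04031.

[NS] B. Nica, J. Špakula, *Strong hyperbolicity*, Groups Geom. Dyn. 10 (2016).

[O] J.-P. Otal, *Le spectre marqué des longueurs des surfaces à courbure négative*, Ann. of Math. 131 (1990).

[PaP] G. Paternain, M. Paternain, *On Anosov energy levels of convex Hamiltonian systems*, Math. Z. 217 (1994).

[PP] W. Parry, M. Pollicott, *Zeta functions and the periodic orbit structure of hyperbolic dynamics*, Astérisque 187–188 (1990).

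[W] M. Wojtkowski, *Magnetic flows and Gaussian thermostats on manifolds of negative curvature*, Fund. Math. 163 (2000).
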